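# Polylogarithmic Rounds Algorithms for $k$-Edge Connectivity and Exact Maximum Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

In the massively parallel computation (MPC) model with strongly sublinear memory per machine, connected components and bridges can be found in few rounds and near-linear total memory. No such result was known for high connectivity. To decide exactly whether two vertices are joined by $k$ edge-disjoint paths, known algorithms use either a number of rounds polynomial in $k$ or $n$, or at least quadratic total memory.

We remove the dependence on $k$ from the number of rounds. For an undirected graph with $n$ vertices, $m$ edges and integer capacities, we give 1) a fully scalable MPC algorithm that computes an exact maximum flow and minimum $s$-$t$ cut in $\operatorname{polylog} n$ rounds and $\widetilde O(m)$ total memory, for flow values up to a small power of $n$, and 2) PRAM algorithms with $\operatorname{polylog} n$ depth and $\widetilde O(m+nk^{O(1)})$ work, for every $k$, for exact flows of value up to $k$ and for the $k$-edge-connected components. The main tool is a local procedure that uncovers a minimum cut at a geometric rate. Under the one cycle vs. two cycles conjecture, $\Omega(\log n)$ rounds are necessary for polynomially large $k$, even on graphs of diameter two.

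## 1 Introduction

The MPC model [KSV10, GSZ11] describes systems such as MapReduce and Spark, where the input is spread over many machines and the main cost is the number of communication rounds. Its most demanding regime is the *fully scalable* one. Each machine holds only $N^\delta$ words of an input of size $N$, for an arbitrarily small constant $\delta$, and we want the total memory to stay close to $N$.

Which connectivity problems can be solved quickly in this regime? Much is known about low connectivity. On graphs of diameter $D$, connected components take $O(\log D+\log\log n)$ rounds [ASS+18, BDE+19]. Andoni, Stein and Zhong [ASZ19], building on [TV85], found all bridges in $O(\log D\log\log n)$ rounds and gave a related bound for biconnectivity. The global minimum cut can also be found with near-linear work and polylogarithmic depth [GG18], but that method does not give the connectivity of a specified pair.

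For a pair joined by $k$ paths, there have been two kinds of algorithms. The first kind is iterative. Augmenting paths take parallel time polynomial in $k$ [KS91]. The $(1-\epsilon)$-approximate flow algorithm of [AKL+24] has depth $\widetilde O(\epsilon^{-3})$ and determines the exact value when $\epsilon<1/k$. Interior point methods have depth $\widetilde O(\sqrt n)$ [BGJV25]. The recent algorithm for $k$-vertex connectivity [JY25] also has depth polynomial in $k$. The second kind is algebraic [KUW86, MVV87]. It has polylogarithmic depth, but it manipulates dense matrices of order at least $n$.

This leaves a basic question: must an exact algorithm with small total memory pay for the value of the flow in rounds?

We show that it need not. Let $\lambda(s,t)$ be the value of a maximum $s$-$t$ flow. The *$k$-edge-connected components* are the classes of the equivalence relation $\lambda(u,v)\ge k$. For $k=2$ they are the pieces left after deleting the bridges. We compute exact flows, cuts and these components in polylogarithmically many rounds, even when $k$ is polynomial in $n$.

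### 1.1 The Model

The input has $N=n+m$ words. Each machine has $O(N^\delta)$ words of memory, for a constant $\delta\in(0,1)$. In a round, a machine computes on its own data and then sends and receives $O(N^\delta)$ words. Following [ASS+18], a $(\gamma,\delta)$-MPC algorithm is one with total memory $O(N^{1+\gamma})$. All our local computations take polynomial time.

A PRAM algorithm with depth $h$ and work $W$ can be simulated in $O(h)$ rounds with $\widetilde O(W)$ total memory [KSV10, GSZ11]. Here $\widetilde O$ hides powers of $\log n$. We write *w.h.p.* for probability $1-n^{-a}$, where $a$ is any desired constant.

### 1.2 Our Results

Throughout, $G=(V,E)$ is undirected. Its capacities and the parameter $k$ are positive integers bounded by a polynomial in $n$.

**Exact maximum flow.** Our main result uses near-linear total memory for polynomially large flows.

**Theorem 1 (Exact maximum flow in MPC).** *There is an absolute constant $c>0$ such that the following holds for every constant $\delta\in(0,1)$ and every $k\le N^{c\delta}$. A randomized MPC algorithm with local memory $O(N^\delta)$ and total memory $\widetilde O(m)$ outputs, in $\operatorname{polylog} n$ rounds, an integral $s$-$t$ flow of value $\min\{k,\lambda(s,t)\}$ and, if $\lambda(s,t)<k$, a minimum $s$-$t$ cut. It succeeds w.h.p. and otherwise returns FAIL.*

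On a PRAM there is no restriction on $k$, and only the work depends on it.

**Theorem 2 (Exact maximum flow on a PRAM).** *For every $k$, the same output can be computed w.h.p. with $\operatorname{polylog} n$ depth and $\widetilde O(m+nk^{O(1)})$ work.*

By doubling $k$, the flow value need not be known in advance. Removing the factor $k^{O(1)}$ would solve the open problem of directed reachability in near-linear work and polylogarithmic depth, since that problem reduces to exact undirected flow (see [JY25]).

**$k$-Edge connectivity.** The same bounds hold for all pairs at once.

**Theorem 3 ($k$-Edge-connected components).** *For every $k$, the $k$-edge-connected components can be computed w.h.p. with $\operatorname{polylog} n$ depth and $\widetilde O(m+nk^{O(1)})$ work. Within the same bounds one can build a data structure that returns $\min\{k,\lambda(u,v)\}$ for any pair, w.h.p., with $\operatorname{polylog} n$ depth and $(k\log n)^{O(1)}$ work.*

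In particular, for any constants $\gamma,\delta>0$, the components take $\operatorname{polylog} n$ rounds in the $(\gamma,\delta)$-MPC model for $k$ up to $N^{\Omega(\gamma)}$.

**Mimicking networks.** One subroutine is a parallel version of the cut-covering theorem of Kratsch and Wahlström [KW20]. Say that a cut *survives* a contraction if it splits no contracted set.

**Theorem 4 (Parallel mimicking networks).** *Let $J$ be a multigraph with $n^{O(1)}$ edges, let $T$ be a set of terminal vertices, and let $\max\{|T|,\log n\}\le b\le n^{O(1)}$. With $\operatorname{polylog} n$ depth and work polynomial in $b$ and the size of $J$, one can contract $J$ to $O(b^{15})$ edges so that the following holds w.h.p. For every bipartition of $T$ whose minimum cut has at most $b$ edges, some minimum cut survives.*

**Conditional hardness.** For polynomially large $k$, a round bound like that of [ASZ19] is unlikely.

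**Theorem 5 (Hardness).** *Assume the one cycle vs. two cycles conjecture. For all constants $\epsilon,\delta\in(0,1)$ and $\gamma\ge0$, deciding whether $\lambda(s,t)\ge\lfloor n^\epsilon\rfloor$ takes $\Omega(\log n)$ rounds in the $(\gamma,\delta)$-MPC model, even on graphs of diameter two.*

The exponents in Theorems 1–3 are large, and we have not optimized them. We do not handle vertex capacities. For $k=2$, the algorithm of [ASZ19] remains faster.

### 1.3 Our Techniques

**Reduction to a local problem.** A congestion approximator [Räc02, AKL+24] is a hierarchy of clusters that predicts all cuts within a polylogarithmic factor. Call a cluster *light* if its boundary is at most $K=\widetilde O(k)$, and call its maximal light subclusters its *blocks*. A small cut divides every light cluster unevenly, with one side touching only $O(K)$ blocks. We process light clusters from the leaves up and contract each to size $K^{O(1)}$.

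This pattern is familiar from parameterized algorithms and vertex sparsification [CCH+16, CDK+21, Liu23]. Two of its steps were sequential: finding the blocks that the small side touches, and shrinking the graph that they form.

**Localizing a cut.** The small side may be long and thin, and a ball around it may be huge. We grow a region $X$ by repeating three steps:

1. Send an exact maximum flow from the terminals to the boundary of $X$. This is an algebraic computation on a small graph.
2. Add the blocks that the flow enters.
3. *Trim* the region, by absorbing sets that are attached mainly to it.

The central new argument is Lemma 10. The number of times the flow exits $X$ into the small side is at least proportional to the number of cut edges still hidden outside $X$. Trimming guarantees that these exits uncover a comparable share of what is hidden. An integer potential therefore loses a $1/\operatorname{polylog} n$ fraction in each iteration, until it is zero.

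Trimming itself is a known primitive [OZ14, SW19, LNPS23]. Our version combines exact flows on a growing subgraph, as in [VGM16], with sink capacities that rise in stages, as in [CMPS25].

**Mimicking networks.** The method of [KW20] removes one inessential element at a time. We instead perturb the capacities so that each relevant minimum cut is unique with constant probability. All inessential edges can then be contracted together.

**Flows and components.** Localization remains valid if the capacities outside the region are reduced by a polylogarithmic factor. So there is a maximum flow with slack on the unexplored parts, and approximate flows suffice there. For the components, we combine local cut queries with the isolating-cut recursion of [LP21, AKL+22].

### 1.4 A Roadmap

Section 2 gives notation and the results we use. Section 3 presents localization, and Section 4 proves Theorem 4. Section 5 combines them to prove Theorems 2 and 3. Section 6 gives the MPC implementation, and Section 7 proves the lower bound.

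## 2 Preliminaries

We assume that $G$ is connected, since components can be treated separately.

**Cuts.** Capacities are stored as numbers. When we count the edges of a cut or of a small graph, an edge of capacity $j$ counts as $j$ parallel edges. We write $\partial S$ for the edges leaving $S$, $d(S)$ for their number, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. For disjoint sets $P,Q$, let $\lambda(P,Q)$ be the minimum of $d(Z)$ over $P\subseteq Z\subseteq V\setminus Q$. Among the minimizers there is a unique inclusion-minimal one.

**Demands.** A *demand* is a function $\beta:V\to\mathbb R$ with sum zero. By the max-flow min-cut theorem, it can be routed within the capacities if and only if $|\beta(Z)|\le d(Z)$ for all $Z$. The *congestion* of a flow is its largest ratio of edge flow to capacity.

### 2.1 Congestion Approximators

**Definition 6 (Hierarchy).** A *hierarchy* is a rooted tree whose nodes are vertex sets, called *clusters*. The root is $V$, the leaves are the singletons, and the children of a cluster partition it into at least two parts. The hierarchy has *quality* $\alpha$ if every demand with $|\beta(C)|\le d(C)$ for all clusters $C$ can be routed with congestion at most $\alpha$.

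**Theorem 7 ([AKL+24]).** *With $\widetilde O(m)$ work and $\operatorname{polylog} n$ depth, one can compute w.h.p. (i) a hierarchy of polylogarithmic height and quality, and (ii) for a given demand, a flow that routes it with at most twice the optimal congestion.*

Sometimes we need this for many connected graphs at once. We then identify one vertex from each, pad the result to at least $n$ vertices, and apply the theorem once. Restricting the hierarchy or the flow to one of the graphs preserves its quality or congestion bound, because flow that leaves the graph must return through the same vertex.

Fix an integer $\alpha=\operatorname{polylog} n$ that bounds the quality, with $\alpha\ge\log n$. Set
$$\rho=2\alpha,\qquad \kappa=\rho k,\qquad K=\alpha\kappa .$$

### 2.2 Basic Parallel Algorithms

We use the following facts.

- Integral maximum flows and minimum cuts, for polynomially bounded integer capacities, can be computed with polynomial work and polylogarithmic depth [KUW86, MVV87]. The answer can be verified, so $O(\log n)$ repetitions succeed w.h.p.
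- The rank and inverse of an integer matrix can be computed with polynomial work and polylogarithmic depth [Csa76, Mul87].
- With integer capacities, a fractional $s$-$t$ flow can be rounded to an integral flow of no smaller value with $\widetilde O(m)$ work and polylogarithmic depth [Coh95].
- Sorting and connected components take near-linear work and polylogarithmic depth.

We make polynomially many calls to randomized subroutines and condition on all of them succeeding.

## 3 Localizing a Small Cut

**Definition 8 (Blocked graph).** A *blocked graph* $H$ has a sink vertex $z$, and its other vertices are partitioned into *blocks*. Each block has size $K^{O(1)}$ and at most $K$ boundary edges. For $v\ne z$, let $\mu(v)$ be the number of edges from $v$ that leave its block, and let $\mu(Y)=\sum_{v\in Y}\mu(v)$.

In this section, cuts and complements $\overline{X}$ refer to $H$. The graph may be very large. We access it only by following a boundary edge of a known block and fetching the block at its other end. A *local step* is one exact flow computation on the edges incident to $K^{O(1)}$ blocks, followed by such fetches. It takes $K^{O(1)}$ work and $\operatorname{polylog} n$ depth.

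### 3.1 Trimming

A set $X$ with $z\notin X$ is *trimmed* if every $Y$ disjoint from $X\cup\{z\}$ satisfies
$$e(Y,X)\le e(Y,\overline{X\cup Y})+\frac{\mu(Y)}{2\alpha}.\tag{1}$$
Equivalently, $d(X\cup Y)+\mu(Y)/(2\alpha)\ge d(X)$. For a union of blocks $R$, let $d_R$ denote cut size in the subgraph induced by $R\cup\{z\}$.

> **Trimming Algorithm**
>
> **Input:** A set $X$ with $z\notin X$, and $\epsilon\in(0,1/2]$.
>
> **Output:** A trimmed superset of $X$.
>
> **Trim**$(X,\epsilon)$:
> 1. Let $R$ be the union of the blocks meeting $X$. Set $\Delta\gets d(X)$, $L\gets 1+\lfloor\log_2\max\{1,d(X)\}\rfloor$ and $\tau\gets1/(2\alpha L)$.
> 2. For each stage $\ell=1,\dots,L$:
>    - (a) Find $M$ with $X\subseteq M\subseteq R$ minimizing $d_R(M)+\ell\tau\mu(M\setminus X)$. Let $F$ be the set of edges from $M$ to vertices outside $R\cup\{z\}$.
>    - (b) If $|F|>\epsilon\Delta$, add to $R$ the blocks that $F$ enters and return to (a).
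>    - (c) Set $X\gets M$ and $\Delta\gets|F|$.
> 3. Output $X$.

**Lemma 9 (Trimming).** *Trim$(X,\epsilon)$ returns a trimmed set $X'\supseteq X$ with $d(X')\le(1+2\epsilon)d(X)$. It computes $O(\alpha L^2/\epsilon)$ minimum cuts and fetches at most $8\alpha L\,d(X)$ new blocks.*

*Proof.* After stage $\ell$, the current values satisfy
$$d_R(M')+\ell\tau\mu(M'\setminus X)\ge d(X)-\Delta\qquad\text{for all }X\subseteq M'\subseteq R.\tag{2}$$
For $\ell=0$ the right side is zero. For $\ell\ge1$, inequality (2) holds because the last set $M$ of the stage is a minimizer and $d_R(M)=d(M)-|F|$.

Each stage multiplies $\Delta$ by at most $\epsilon$. Since $\Delta$ is an integer, it is zero after $L$ stages. For $Y$ disjoint from $X\cup\{z\}$ we have $d(X\cup Y)\ge d_R(X\cup(Y\cap R))$. So (2) with $\ell=L$ shows that the output is trimmed.

In each stage, $d(M)=d_R(M)+|F|\le d(X)+\epsilon\Delta$. Summing the geometric series gives the bound on $d(X')$.

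**Claim.** *In one stage, the sets $F$ have total size at most $2\Delta/\tau$.*

*Proof of the claim.* Step (a) is a minimum cut computation on $R\cup\{z\}$. The source is $X$, the sink is $z$, and each $v\in R\setminus X$ has an extra arc to $z$ of capacity $\ell\tau\mu(v)$. The flow value never exceeds $d(X)$.

By (2) for the previous stage, there is a flow $f$ of value at least $d(X)-\Delta$ that puts at most $(\ell-1)\tau\mu(v)$ on each extra arc. For the analysis, obtain the successive maximum flows of the stage from $f$ by augmenting along simple paths. This never decreases the flow on an arc into the sink, and the total augmentation is at most $\Delta$.

If $v$ lies in some set $M\setminus X$, its extra arc belongs to a minimum cut and is saturated. That arc has therefore gained at least $\tau\mu(v)$. Hence the union of all the sets $M\setminus X$ has $\mu$-weight at most $\Delta/\tau$.

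An edge of $F$ joins different blocks, and it occurs in only one set $F$ of the stage. So at most $\Delta/\tau$ such edges start in a set $M\setminus X$. At most $\Delta$ start in $X$, by (2) with $M'=X$. ∎

Every repetition of (b) has $|F|>\epsilon\Delta$, so a stage has at most $2/(\epsilon\tau)$ repetitions. It fetches at most $2\Delta/\tau$ blocks. Summing over the stages finishes the proof. ∎

### 3.2 Growing the Region

> **Localization Algorithm**
>
> **Input:** A blocked graph, and a union $A$ of at most $5K$ blocks.
>
> **Output:** A union of blocks $R\supseteq A$.
>
> **Localize**$(A)$:
> 1. Set $r\gets\lceil9\alpha\rho\ln(4\rho K)\rceil$, $\epsilon\gets1/(2r)$ and $X_0\gets$ Trim$(A,\epsilon)$.
> 2. For $i=0,\dots,r-1$:
>    - (a) Contract $\overline{X_i}$ to a sink and compute an integral maximum flow to it from $A$. An *exit* is an edge of $\partial X_i$ that carries flow to the sink.
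>    - (b) Let $W_i$ be the union of the blocks that contain the outer end of an exit.
>    - (c) Set $X_{i+1}\gets$ Trim$(X_i\cup W_i,\epsilon)$.
> 3. Output the union $R$ of the blocks meeting $X_r$.

Define the *discounted size* $\hat d(S)$ of a cut as follows. An edge counts $1$ if it has an end in the output $R$, and $1/\rho$ otherwise. Thus $\hat d\le d\le\rho\hat d$. The discount will be needed to recover the flow in Section 5.4.

**Lemma 10 (Localization).** *Localize$(A)$ takes $\operatorname{polylog} n$ local steps, and $R$ has $K^{O(1)}$ blocks. Let $S$ be any set with $z\notin S$ such that*
$$d(S)\le K,\qquad \mu(S)\le K,\qquad \mu(Y)\le\alpha\, d(Y)\ \text{ for all }Y\subseteq S\setminus A .$$
*Then there is a set $S'$ with $S\cap A\subseteq S'\subseteq S\cap R$ and $d(S')\le\hat d(S)$.*

*Proof.* There are at most $d(A)\le5K^2$ exits in each iteration. By Lemma 9,
$$d(X_{i+1})\le(1+1/r)\,(d(X_i)+5K^3),$$
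so $d(X_i)=O(rK^3)$ for all $i$. The bounds on blocks and steps now follow from Lemma 9.

Among the sets between $S\cap A$ and $S$ that minimize $\hat d$, let $S'$ be inclusion-minimal. We show that $S'\subseteq X_r$. This suffices, because then $d(S')=\hat d(S')\le\hat d(S)$.

Suppose otherwise. Then $Y_i=S'\setminus X_i$ is nonempty for every $i\le r$. Call an edge of $\partial S'$ *hidden* at time $i$ if both its ends are outside $X_i$. Let $h_i$ be the number of hidden edges, and define
$$\Psi_i=h_i+2\mu(Y_i).$$

**Claim 1.** *$d(Y_i)\le4h_i$ and $\Psi_i\le9\alpha h_i$.*

We have $h_i=e(Y_i,\overline{X_i\cup Y_i})$ and $Y_i\subseteq S\setminus A$. By (1) and the assumption on $S$,
$$d(Y_i)=e(Y_i,X_i)+h_i\le2h_i+\frac{\mu(Y_i)}{2\alpha}\le2h_i+\frac{d(Y_i)}2 .$$
Hence $d(Y_i)\le4h_i$ and $\mu(Y_i)\le4\alpha h_i$, which proves the claim.

**Claim 2.** *In iteration $i$, at least $h_i/\rho$ exits end in $Y_i$.*

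Let $M$ be the source side of a minimum cut for the flow of step 2(a). Then $A\subseteq M\subseteq X_i$, and every edge of $\partial M$ carries one unit away from $M$. Let $I=S'\setminus M$. This set contains $Y_i$, so $S'\cap M$ is a proper subset of $S'$. Since $S'\cap M$ contains $S\cap A$, the choice of $S'$ gives $\hat d(S'\cap M)>\hat d(S')$.

Passing from $S'$ to $S'\cap M$ removes from the cut the edges between $I$ and $\overline{S'}$, and it adds only edges between $M$ and $I$. Edges with an end in $X_i$ are not discounted. Therefore
$$e(M,I)>e(I\cap X_i,\overline{S'})+h_i/\rho .$$

Exactly $e(M,I)$ units flow from $M$ into $I$, and none flows back. The set $I\cap X_i$ contains no source or sink. So this flow either ends in $Y_i$ through an exit, or leaves $I\cap X_i$ through an edge to $\overline{S'}$. At most $e(I\cap X_i,\overline{S'})$ units can do the latter, which proves the claim.

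**Claim 3.** *$\Psi_{i+1}\le\Psi_i-h_i/\rho$.*

Let $Y'=Y_i\cap W_i$, and let $h'$ be the number of hidden edges with an end in $Y'$. Every exit that ends in $Y_i$ ends in $Y'$, so $e(Y',X_i)\ge h_i/\rho$. An edge from $Y'$ to $Y_i\setminus Y'$ joins different blocks, so there are at most $\mu(Y')$ such edges. Applying (1) to $Y'$ gives
$$h_i/\rho\le e(Y',X_i)\le h'+\mu(Y')+\frac{\mu(Y')}{2\alpha}\le h'+2\mu(Y').$$
Since $X_{i+1}\supseteq X_i\cup Y'$, the potential drops by at least $h'+2\mu(Y')$. This proves the claim.

Claims 1 and 3 give $\Psi_{i+1}\le(1-\frac1{9\alpha\rho})\Psi_i$. Also $d(S')\le\rho\hat d(S')\le\rho K$, so $\Psi_0\le3\rho K$. By the choice of $r$ we get $\Psi_r<1$, and thus $h_r=0$. Claim 1 now gives $d(Y_r)=0$. Removing $Y_r$ from $S'$ then leaves $\hat d$ unchanged, contradicting the minimality of $S'$. ∎

The algorithm does not know $S$. One region $R$ serves all the sets $S$ in the lemma.

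## 4 Parallel Mimicking Networks

This section proves Theorem 4. The size of the output must not depend on the size of the input, because we will apply the theorem at every level of a hierarchy.

### 4.1 Essential Edges

Fix a multigraph, terminals $T$ and a bound $\Lambda$. An edge is *essential* if it lies in every minimum cut of some bipartition of $T$ whose minimum cut has at most $\Lambda$ edges. The next lemma is the representative sets argument of [KW20]. We include the proof to show that it runs in parallel.

**Lemma 11 (Essential edges).** *With polynomial work and polylogarithmic depth, one can find w.h.p. a set of at most $|T|^2(\Lambda+1)^3$ edges that contains every essential edge.*

*Proof.* Attach $\Lambda+1$ pendant edges to each terminal, and let $\Pi$ be the set of these edges. Form a digraph whose nodes are all the edges, with arcs in both directions between edges that share an end. For each original edge $u$, add a node $u'$ with the same incoming arcs as $u$ and no outgoing arcs. A set of nodes is *linked* if it is the set of last nodes of node-disjoint paths starting in $\Pi$. Paths of length zero are allowed.

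The linked sets form a gammoid, which has the following standard linear representation. Put independent random integers, with polynomially many bits, in the nonzero positions of the adjacency matrix $\Xi$. Let $y(u)$ be column $u$ of $(\mathrm{Id}-\Xi)^{-1}$, restricted to the rows in $\Pi$. W.h.p. a set is linked if and only if its vectors are linearly independent.

Give the original edges Vandermonde vectors $x(u)\in\mathbb Q^\Lambda$, so that any $\Lambda$ of them are independent. Set
$$\xi(u)=x(u)\otimes y(u')\otimes y(u').$$
Output the edges $u$ for which $\xi(u)$ is not in the span of the other vectors $\xi(\cdot)$. These tests are rank computations that can run in parallel. The selected vectors are independent, so there are at most $\Lambda|\Pi|^2$ of them.

It remains to show that an essential edge $a$ is selected. Let $(T_1,T_2)$ be its bipartition. Let $F$ be a minimum cut, with sides $Z_1\supseteq T_1$ and $Z_2\supseteq T_2$, and let $\Pi_j$ be the pendant edges at $T_j$.

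Doubling $a$ raises the minimum cut to $|F|+1$. We then have $|F|+1$ edge-disjoint paths from $T_1$ to $T_2$, each crossing the cut once. Stop each path at its crossing, and prepend distinct pendant edges. This shows that $F\cup\Pi_2\cup\{a'\}$ is linked.

On the other hand, if $u$ lies inside $Z_2$, then every path from $\Pi$ to $u'$ meets $F\cup\Pi_2$. So $y(u')$ is in the span of the vectors of $F\cup\Pi_2$. Hence some linear functional $\phi_2$ is nonzero on $y(a')$ and zero on $y(u')$ for every $u$ inside $Z_2$. By symmetry there is such a functional $\phi_1$ for $Z_1$. Finally, some functional $\phi_0$ is nonzero on $x(a)$ and zero on $x(u)$ for all $u\in F\setminus\{a\}$.

The functional $\phi_0\otimes\phi_1\otimes\phi_2$ is nonzero on $\xi(a)$ and zero on every other $\xi(u)$. So $a$ is selected. ∎

### 4.2 Isolating the Minimum Cuts

We use a variant of the isolation lemma [MVV87] with geometric weights. Their range depends only logarithmically on the number of edges.

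> **Construction of a Mimicking Network**
>
> **Input:** A multigraph $J$ with $q\ge1$ edges, terminals $T$ and a bound $b$.
>
> **Output:** A contraction of $J$.
>
> **Mimic**$(J,T,b)$:
> 1. Set $p\gets1/(4b+1)$, $\Gamma\gets\lceil p^{-1}\ln(4q)\rceil$ and $\omega\gets(b+1)\Gamma+1$.
> 2. Run $b+\Theta(\log n)$ independent trials in parallel:
>    - (a) For each edge $u$, independently draw $g(u)\in\{0,1,\dots\}$ with $\Pr[g(u)=j]=p(1-p)^j$. Abandon the trial if some $g(u)>\Gamma$.
>    - (b) Replace each edge $u$ by $\omega-g(u)$ parallel copies, and apply Lemma 11 with $\Lambda=b\omega$. Mark $u$ if one of its copies is selected.
> 3. Contract every edge that no trial marked.

*Proof of Theorem 4.* A graph without edges needs no work. Otherwise $\Gamma=O(b^2)$ and $\Lambda=O(b^4)$. Each trial marks $O(b^{14})$ edges, and there are $O(b)$ trials.

Fix a bipartition whose minimum cut has $j\le b$ edges, and let $\mathcal F$ be the family of edge sets of its minimum cuts. Consider the members of $\mathcal F$ with the largest total $g$-weight. Call an edge *ambiguous* if it lies in some but not all of them, and *forced* if it lies in all of them.

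An edge $u$ can be ambiguous only if it lies in some but not all members of $\mathcal F$. For such an edge, fix the other weights. There is then an integer $\theta$ such that $u$ is ambiguous exactly when $g(u)=\theta$, and forced exactly when $g(u)>\theta$. For a geometric variable,
$$\Pr[g(u)=\theta]\le\frac p{1-p}\Pr[g(u)>\theta]=\frac1{4b}\Pr[g(u)>\theta].$$
At most $b$ edges are forced, so the expected number of ambiguous edges is at most $1/4$. A trial is abandoned with probability at most $1/4$. Thus, with probability at least $1/2$, the trial is not abandoned and the heaviest member of $\mathcal F$ is unique.

After step 2(b), a member of $\mathcal F$ has at most $j\omega\le\Lambda$ copies. Any larger cut has at least $(j+1)(\omega-\Gamma)>j\omega$ copies. So the heaviest member becomes the unique minimum cut. All its edges are then marked, and it survives.

All trials fail for this bipartition with probability $2^{-b}n^{-\Omega(1)}$. A union bound over at most $2^b$ bipartitions completes the proof. ∎

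## 5 Minimum Cuts, Maximum Flows and $k$-Edge Connectivity

### 5.1 Light Clusters

Compute a hierarchy of quality $\alpha$. A cluster $C$ is *light* if $d(C)\le K$. In particular, $V$ is light. The *blocks* of a light cluster $C$ are the maximal light clusters properly contained in it. Some vertices of $C$ may lie in no block. For a vertex $v$ in a block of $C$, let $\mu_C(v)$ count the edges of $G$ from $v$ that leave this block.

**Lemma 12 (The small side).** *Let $C$ be light, and let $Z\subseteq V$ have $d(Z)\le\kappa$. Then one of $C\cap Z$ and $C\setminus Z$, which we call $S$, is covered by the blocks of $C$ and satisfies $\mu_C(S)\le\alpha\, d(Z)$.*

*Proof.* View the hierarchy as a tree in which the edge above a cluster $C'$ has capacity $d(C')$. Take a maximum flow in this tree from the leaves in $Z$ to the other leaves. Its demand can be routed in $G$ with congestion $\alpha$, so its value is at most $\alpha d(Z)$.

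A minimum cut in the tree therefore colors the clusters with two colors, agreeing with $Z$ on the leaves. Call a cluster *flipped* if its color differs from its parent's. The flipped clusters have total boundary at most $\alpha d(Z)\le K$, so they are all light.

Let $S$ be the set of vertices of $C$ whose color differs from that of the node $C$. Each $v\in S$ lies in a flipped cluster $C'\subsetneq C$. This cluster is light, so it lies in a block. Every edge from $v$ that leaves the block also leaves $C'$. Summing over $v\in S$ gives the bound. ∎

### 5.2 Reducing a Cluster

Fix disjoint sets $P,Q\subseteq V$, possibly empty. A set $Z$ is *admissible* if $P\subseteq Z\subseteq V\setminus Q$ and $d(Z)\le\kappa$.

For each light cluster $C$, from the leaves up, we compute a contraction of $G[C]$ called its *network*. The network also records which of its vertices contain the ends of $\partial C$, the vertices of $P$ and the vertices of $Q$.

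> **Cluster Reduction Algorithm**
>
> **Input:** A light cluster $C$ and the networks of its blocks.
>
> **Output:** The network of $C$.
>
> **Reduce**$(C)$:
> 1. Let $H$ be $G[C]$ with every block replaced by its network, and with the vertices in no block merged into $z$. If there are no such vertices, $z$ is an isolated dummy. We do not build $H$ explicitly.
> 2. If $C$ has at most $2K$ blocks, let $A$ be their union. Otherwise let $A$ consist of:
>    - the blocks incident to $\partial C$;
>    - the blocks meeting $P$, if there are at most $2K$ of them;
>    - the blocks meeting $Q$, if there are at most $2K$ of them.
> 3. Set $R\gets$ Localize$(A)$. Call the blocks in $R$ *open*, and let $U_C$ be the set of vertices of $C$ in no open block.
> 4. Form $J$ from $H$ by merging everything outside $R$ into one vertex. Then merge all vertices that meet $P$, and all vertices that meet $Q$.
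> 5. Let $T$ be the vertices of $J$ that meet $P$ or $Q$ or contain an end of $\partial C$. Output Mimic$(J,T,K+2)$.

Every network has $O(K^{15})$ edges, so $H$ is a blocked graph. Also, $A$ has at most $5K$ blocks, $J$ has size $K^{O(1)}$, and $|T|\le K+2$.

Define weights on the edges of $G[C]$ recursively:
$$w_C(u)=\begin{cases}1/\rho&\text{if both ends of }u\text{ lie in }U_C,\\ w_B(u)&\text{if both ends lie in the same open block }B,\\ 1&\text{otherwise.}\end{cases}$$
Write $w_C(\partial Z)$ for the total weight of the edges of $\partial Z$ that lie inside $C$.

**Lemma 13 (Cluster reduction).** *For every light cluster $C$ and every admissible $Z$, there is an admissible $Z'$ such that:*

1. *$Z'$ agrees with $Z$ outside $C$ and on the ends of $\partial C$;*
2. *$Z'$ splits no vertex of the network of $C$;*
3. *at most $w_C(\partial Z)$ edges of $\partial Z'$ lie inside $C$.*

*Proof.* We use induction on $C$. Since $w_C\le1$, properties 1 and 3 imply $d(Z')\le d(Z)$.

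Apply the lemma to the blocks of $C$ one after another. Each application changes the cut only on edges inside that block. We obtain an admissible set $Z_1$ that splits no vertex of any block's network. Let $S$ be its small side in $C$, given by Lemma 12. We may regard $S$ as a set of vertices of $H$ that avoids $z$. It satisfies $d_H(S)\le\kappa\le K$ and $\mu(S)\le\mu_C(S)\le K$.

**Claim 1.** *Every set $Y\subseteq S\setminus A$ of vertices of $H$ satisfies $\mu(Y)\le\alpha\, d_H(Y)$.*

If $C$ has at most $2K$ blocks, then $Y$ is empty. Otherwise the blocks have total $\mu_C$-weight more than $2K$, since $G$ is connected. No edge of $\partial C$ touches $Y$, so $d_H(Y)=d_G(Y)$.

If $d_G(Y)>\kappa$, then $\mu(Y)\le K<\alpha d_G(Y)$. Otherwise apply Lemma 12 to $Y$. The block vertices in $C\setminus Y$ have weight more than $K$, so the small side must be $Y$. This proves the claim.

**Claim 2.** *Every vertex of $P\cup Q$ that lies in $S$ also lies in $A$.*

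If a block $B$ meets $S$, some edge of $G$ leaves $S\cap B$. That edge either leaves $B$ or is an edge of $\partial Z_1$ inside $B$. So $S$ meets at most $\mu_C(S)+\kappa\le2K$ blocks. If $S$ contains a vertex of $P$, it contains all of $P\cap C$. Then $P$ meets at most $2K$ blocks, and step 2 put them in $A$. The same argument applies to $Q$.

**Claim 3.** *$\hat d(S)\le w_C(\partial Z)$.*

Inside a block $B$, the set $Z_1$ cuts at most $w_B(\partial Z)$ edges. If $B$ is open, this is the required bound for the edges inside $B$. If $B$ is not open, both sides of the claim count these edges with weight $1/\rho$, and $Z_1$ cuts no more of them than $Z$ does. Every other edge is cut by $Z_1$ exactly when it is cut by $Z$, and it has the same weight on both sides. This proves the claim.

By Claim 1, Lemma 10 applies. With Claim 3, it gives a set $S'$ with $S\cap A\subseteq S'\subseteq S\cap R$ and $d_H(S')\le w_C(\partial Z)$. Move $S\setminus S'$ to the other side of the cut. This moves no end of $\partial C$ and, by Claim 2, no vertex of $P\cup Q$. The resulting set $Z_2$ is admissible and splits no vertex of $J$.

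The set $Z_2$ induces a bipartition of $T$ whose minimum cut in $J$ has at most $d_H(S')\le\kappa$ edges. By Theorem 4, some minimum cut for this bipartition survives. Replacing $Z_2$ inside $C$ by that cut gives $Z'$. ∎

### 5.3 Minimum Cuts and Queries

**Lemma 14 (Cut queries).** *Given $P$ and $Q$, one can preprocess $G$ with $\widetilde O(m+nk^{O(1)})$ work and $\operatorname{polylog} n$ depth so that the following holds. Let $P',Q'$ be disjoint nonempty sets that differ from $P,Q$ in $O(1)$ vertices. Then $\min\{k,\lambda(P',Q')\}$ can be found with $K^{O(1)}$ work and $\operatorname{polylog} n$ depth, together with the edges of a minimum cut if $\lambda(P',Q')<k$. Queries can run concurrently.*

*Proof.* For each light cluster $C$, store the following: its blocks and boundary edges; the blocks incident to $\partial C$; the blocks meeting $P$ and those meeting $Q$; and the numbers $|P\cap C|$ and $|Q\cap C|$. For each boundary edge of a block, store where its other end lies. The hierarchy has polylogarithmic height, so this takes $\widetilde O(m)$ work.

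With these data, Reduce$(C)$ reads only $K^{O(1)}$ blocks. The stored counts tell whether $U_C$ meets $P$ or $Q$. So Reduce$(C)$ takes $K^{O(1)}$ work and polylogarithmic depth. We run it on the $O(n)$ light clusters, one level at a time.

Reduce$(C)$ depends on $P$ and $Q$ only through $P\cap C$ and $Q\cap C$. A query therefore reruns it, in private memory, only on the polylogarithmically many clusters that contain a changed vertex. This gives a network of $V$ for $(P',Q')$.

Every cut of this network is a cut of $G$. If $\lambda(P',Q')<k$, Lemma 13 with $C=V$ shows that some minimum cut survives. So we compute a minimum cut between $P'$ and $Q'$ in the network. If it has at least $k$ edges, or if $P'$ and $Q'$ have been merged, the answer is $k$. ∎

Taking $P=Q=\emptyset$ gives the data structure of Theorem 3.

### 5.4 Maximum Flow

*Proof of Theorem 2.* Run the preprocessing with $P=\{s\}$ and $Q=\{t\}$. Lemma 14 gives $\nu=\min\{k,\lambda(s,t)\}$ and, if $\nu<k$, a minimum cut. We construct a flow of value $\nu$ in four steps.

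**Slack.** Every $s$-$t$ cut has $w_V$-weight at least $\nu$. Indeed, a cut of smaller weight has fewer than $\rho k=\kappa$ edges, so it is admissible. Lemma 13 would turn it into a cut with fewer than $\nu$ edges, which is impossible. Hence the capacities $\rho w_V$ support a flow of value $\rho\nu$.

Call $V$ *active*, and call every open block of an active cluster active. The sets $U_C$ of the active clusters partition $V$. Edges inside these sets have $w_V=1/\rho$. All other edges have $w_V=1$, and we call them *exposed*. An exposed edge at $U_C$ lies in $\partial C$ or in the boundary of an open block of $C$. So each $U_C$ touches only $K^{O(1)}$ exposed edges.

**Replacing the sets $U_C$ by trees.** Compute a hierarchy for every component of every $G[U_C]$ with $C$ active. Form a graph $G^*$ as follows. Multiply the capacities of the exposed edges by $\rho$. Replace each component by its hierarchy tree, where the edge above a cluster has capacity equal to the cluster's boundary in that component.

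Any demand that can be routed in a component can be routed in its tree. So $G^*$ has an $s$-$t$ flow of value $\rho\nu\le\kappa$.

In each tree, keep only the subtree spanning the ends of exposed edges and any of $s,t$ that it contains. Replace each chain of other degree-two nodes by its smallest edge, and cap all capacities at $\kappa$. A flow of value $\rho\nu$ still exists, and the trees of each $U_C$ now have size $K^{O(1)}$.

**An exact flow in $G^*$.** We use mimicking networks in the manner of [HKNR98]. Process the active clusters from the leaves up. Let $J_C^*$ consist of:

- the trees of $U_C$;
- the already computed graphs $N_B^*$ of the open blocks $B$ of $C$;
- the exposed edges inside $C$ that lie inside no open block.

Its terminals $T$ are the vertices containing $s$, $t$ or an end of $\partial C$. Set $N_C^*=$ Mimic$(J_C^*,T,b)$, where $b=\rho K+\kappa$. All these graphs have size $K^{O(1)}$.

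Suppose a demand on $T$ has total positive part at most $b$ and can be routed in $N_C^*$. Then it can also be routed in $J_C^*$. To see this, check the cut condition for each bipartition of $T$. If its minimum cut exceeds $b$, the condition is automatic. Otherwise the minimum cut has the same value in both graphs.

Now work from the root down. The graph $J_V^*$ is a contraction of $G^*$, so it has a flow of value $\rho\nu$, which we compute exactly. A flow in $J_C^*$, together with the flow already fixed on $\partial C$, fixes the flow on $\partial B$ for each open block $B$. This induces a demand on the terminals of $B$ that is routed in $N_B^*$ and has total positive part at most $\rho K+\kappa=b$. We route this demand exactly in $J_B^*$ and continue. After polylogarithmically many levels, we have a flow of value $\rho\nu$ in $G^*$.

**Returning to $G$.** Divide this flow by $\rho$. It now respects the original capacities on the exposed edges. In each component of each $G[U_C]$, the demand $\beta$ carried by the tree satisfies $|\beta(C')|\le d(C')/\rho$ for every cluster $C'$ of that tree. So $\beta$ can be routed in the component with congestion $\alpha/\rho=1/2$, and Theorem 7(ii) routes it with congestion at most $1$.

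We obtain a feasible fractional flow of value $\nu$ in $G$, and we round it. The total work is $\widetilde O(m)+nK^{O(1)}$, and the depth is polylogarithmic. ∎

### 5.5 $k$-Edge-Connected Components

We use the random-pivot recursion of [LP21, AKL+22]. Its usual implementation needs flows of unbounded value, so we first show how to find isolating cuts with Lemma 14.

For $Q\subseteq V$ with $|Q|\ge2$ and $v\in Q$, let $S_v\ni v$ be the inclusion-minimal side of a minimum cut between $v$ and $Q\setminus\{v\}$.

**Lemma 15 (Isolating cuts).** *The sets $S_v$ with $d(S_v)<k$ are disjoint, and they can all be found with $\widetilde O(m+nk^{O(1)})$ work and $\operatorname{polylog} n$ depth.*

*Proof.* Preprocess for $(\emptyset,Q)$ and query $(\{v\},Q\setminus\{v\})$ for every $v\in Q$. Whenever the answer is less than $k$, we get the edges of a minimum cut with some side $Z_v\ni v$. Delete all these edges, and let $Z_v'\subseteq Z_v$ be the component of $v$. The sets $Z_v'$ are distinct components, so they are disjoint.

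For $u\ne v$, posimodularity gives
$$d(Z_v\setminus Z_u)+d(Z_u\setminus Z_v)\le d(Z_v)+d(Z_u).$$
So $Z_v\setminus Z_u$ is also a minimum cut for $v$, and it contains $S_v$. Hence no edge inside $S_v$ was deleted. By minimality $S_v$ is connected, so $S_v\subseteq Z_v'$.

A vertex $x\in Z_v'\setminus\{v\}$ lies in $S_v$ exactly when adding $x$ to the sink set increases the minimum cut. This takes one more query for each of at most $n$ vertices. ∎

> **$k$-Edge-Connected Components Algorithm**
>
> **Input:** A contraction $G'$ of $G$ and a set $T$ of uncontracted vertices, initially $(G,V)$.
>
> **Output:** Links between vertices. The connected components of the links are the $k$-edge-connected components.
>
> **Components**$(G',T)$:
> 1. If $|T|=1$, stop. Choose $s\in T$ uniformly at random. Link to $s$ every other $v\in T$ with $\lambda(s,v)\ge k$.
> 2. For each $i$ with $1\le2^i\le2|T|$, in parallel:
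>    - (a) Let $Q$ contain $s$ and, independently with probability $2^{-i}$, each other unlinked terminal.
>    - (b) Keep the sets $S_v$, for $v\in Q\setminus\{s\}$, that satisfy $d(S_v)=\lambda(s,v)<k$ and $|S_v\cap T|\le|T|/2$.
> 3. Choose the $i$ whose kept sets cover the most terminals. Recurse in parallel on:
>    - each kept set $S_v$, with its complement contracted and with terminals $S_v\cap T$;
>    - $G'$ with each kept set contracted, whose terminals are $s$ and the terminals that were neither linked nor covered.

*Proof of Theorem 3.* Each kept set is a side of a minimum $v$-$s$ cut. By the lemma of Gomory and Hu [GH61], contracting one side of such a cut preserves the connectivity of every pair on the other side. Applying this to the disjoint kept sets in turn shows that all connectivities between terminals are preserved.

Terminals sent to different calls are separated by fewer than $k$ edges. Linked terminals remain represented by $s$. So the output is correct.

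Next we bound the recursion depth. Let $M_v$ be the inclusion-minimal side containing $v$ of a minimum $v$-$s$ cut. Call $v\ne s$ *good* if $\lambda(s,v)<k$ and $|M_v\cap T|\le|T|/2$. For any two terminals, the two inclusion-minimal sides of their minimum cuts are disjoint. So one of the two terminals is linked or good when the other is the pivot. The expected number of linked or good terminals is therefore at least $(|T|-1)/2$.

Let $v$ be good and let $a=|M_v\cap T|$. Take $i$ with $2a\le2^i<4a$. With probability at least $1/(8a)$, the vertex $v$ is the only sampled terminal in $M_v$. In that case $S_v=M_v$, and this set is kept and covers $a$ terminals. Summed over all $i$, each good terminal thus contributes at least $1/8$ to the expected coverage. Hence $\Omega(|T|/\log n)$ terminals are linked or covered in expectation.

If $j$ terminals are linked or covered, every recursive call has at most $|T|-j/2$ terminals. So the expected size of the call containing a fixed vertex shrinks by a factor $1-\Omega(1/\log n)$ per level, until that vertex is linked or alone. The recursion has depth $O(\log^2n)$ w.h.p.

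Fewer than $n$ sets are split off in total, and each adds two vertices and fewer than $k$ edges. The graphs at one level therefore have $O(n)$ vertices and $O(m+nk)$ edges altogether. Lemmas 14 and 15 give the stated work and depth. ∎

## 6 Exact Maximum Flow in MPC

Simulating the PRAM algorithms gives polylogarithmically many rounds with total memory $\widetilde O(m+nk^{O(1)})$. For a single flow, local memory lets us remove the second term.

*Proof of Theorem 1.* The algorithm of Section 5.4 has two kinds of steps.

**Global steps.** Building the hierarchies and the stored lists, pruning the trees, routing the approximate flow and rounding all take $\widetilde O(m)$ work. We simulate these steps directly.

**Steps on small graphs.** Every other step belongs to one light cluster $C$. It is a local step, a call to Mimic, or an exact flow computation. It can be run sequentially in $K^{c_0}$ time and space, for an absolute constant $c_0$. Take $c=1/(2c_0)$. Then $k\le N^{c\delta}$ implies $K^{c_0}=O(N^\delta)$, so the step fits on one machine.

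Let $m_C$ be the number of input edges with an end in $C$. The graph used in such a step is a contraction of a subgraph on these edges, possibly with $O(|C|)$ extra arcs or tree edges. With capacities stored as numbers, its input and output take $O(m_C)$ words. So does the state kept between steps. Only the temporary work space is larger.

The clusters at one level are disjoint, so their values $m_C$ sum to at most $2m$. We advance all of them by one step at a time. Sorting and prefix sums, which take $O(1)$ rounds [GSZ11], let us answer their fetches and pack their inputs onto $O(\lceil m/N^\delta\rceil)$ machines. Each machine handles its instances one after another and reuses its work space.

There are polylogarithmically many levels and steps, and the total memory is $\widetilde O(m)$. At the end we check that the flow is feasible and that its value equals either $k$ or the size of the cut. If the check fails, we return FAIL. ∎

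## 7 Hardness of $k$-Edge Connectivity in MPC

**Conjecture (One cycle vs. two cycles).** *For all constants $\gamma\ge0$ and $\delta\in(0,1)$, a $(\gamma,\delta)$-MPC algorithm needs $\Omega(\log n)$ rounds to tell one $n$-cycle from two disjoint $n/2$-cycles.*

The reduction combines the apex vertex of [ASZ19] with the cycle-shortening argument of [BDE+19].

*Proof of Theorem 5.* Suppose the test can be done in $o(\log n)$ rounds. Parallel repetition makes it correct w.h.p. Take a cycle instance with $n-1$ vertices, let $k=\lfloor n^\epsilon\rfloor$, and repeat the following phase.

1. Set aside each edge independently with probability $n^{-\epsilon/2}$. W.h.p. every remaining connected piece has fewer than $k$ vertices.
2. Give the remaining edges capacity $k$. Pad to $n-1$ vertices, and join a new vertex to all of them by unit edges. This graph has diameter two.
3. Test whether $\lambda(u,v)\ge k$ for all pairs $u,v$ of cycle vertices, in parallel.
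4. Discard the added vertices, contract each piece, and restore the edges that were set aside.

If $u$ and $v$ lie in the same piece, then $\lambda(u,v)\ge k$. Otherwise the piece of $u$ has fewer than $k$ boundary edges, so $\lambda(u,v)<k$. Step 3 therefore identifies the pieces, using polynomial total memory.

A phase preserves the number of components, and an edge remains after it with probability at most $n^{-\epsilon/2}$. After $O(1/\epsilon)$ phases, w.h.p. no edge remains, and the number of vertices equals the number of cycles. The whole procedure takes $o(\log n)$ rounds, contradicting the conjecture. ∎
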